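\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\d{{\rm d}}
\def\A{{\cal A}}
\def\Im{{\rm Im}\,}
\def\tO{\tilde O}

\title{\sffamily\bfseries Luminal Sound in Single-Field Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Causality restricts the effective theories of inflation that can descend from a Lorentz-invariant quantum field theory. Baumann, Green, Lee and Porto bounded the quartic Goldstone coupling $c_4$ from below, using a sum rule whose positivity had to be assumed. They also conjectured that a sound speed $c_s=1$ requires the Goldstone boson to be free. Recent work has confirmed this for the quadratic action at tree level. We derive it for the interacting theory, in the flat space and decoupling limits, keeping all Goldstone loops and higher-derivative operators. Our tool is a set of moment inequalities for the density response at fixed spacelike virtuality. When $c_s=1$, infrared logarithms violate these inequalities unless $c_3=c_4=0$. The standard forward dispersion relation then forces the total cross section of two Goldstone bosons to vanish at all energies, and with it every coupling $c_n$. Conversely, for $0<c_s<1$ we realize arbitrary values of any finite set of the $c_n$ in stable, renormalizable, weakly coupled theories. Together these results determine the allowed region of the couplings. The proposed bound on $c_4$ can be violated whenever $c_s<1$, while at $c_s=1$ the region shrinks to a point.
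\end{abstract}

\section{Introduction}

A medium cannot respond to a disturbance before light has had time to arrive. This makes its response functions analytic and, combined with unitarity, constrains its low-energy couplings. In a Lorentz-invariant vacuum the constraints are the familiar positivity bounds~\cite{Adams}. The inflationary background breaks boosts, and less is known about the constraints that survive there.

The fluctuations of single-field inflation are described by an effective field theory (EFT) for a Goldstone boson $\pi$~\cite{Cheung}. Its leading parameters are the sound speed $c_s$ and the coefficients $c_n$ of the interactions $\dot\pi^n$. Baumann, Green, Lee and Porto (BGLP)~\cite{BGLP} wrote a sum rule for forward $\pi\pi$ scattering in the center-of-mass frame. Assuming that it is positive, they found
\begin{equation}\label{old}
c_4+1>0\quad\text{for all $c_s$},\qquad\qquad c_4+1>(2c_3+1)^2\quad\text{for $c_s=1$}.
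\end{equation}
They also noted that, for $c_s=1$, subluminal propagation on nearby backgrounds requires $c_3=0$ and $c_4\ge0$. They conjectured that $c_s=1$ in fact singles out slow-roll inflation, which is a free theory in the flat space and decoupling limits.

Grall and Melville developed the amplitude approach further~\cite{GM}, but explicit models later showed that amplitudes acquire extra singularities when boosts are broken~\cite{Hui1,Crem1}. Retarded two-point functions provide a safer starting point~\cite{CJS,CLSZ}. Heller, Serantes, Spali\'nski and Withers used them to show that an analytic dispersion law with $c_s=1$ is exactly linear~\cite{HSSW}; see also~\cite{BE,Hui2}. Creminelli, Mancini and McBlain~\cite{CMM} bounded all corrections to the dispersion law by multiples of $1-c_s$, which confirms the conjecture for the quadratic action when loops are neglected. Pajer and Salehian gave the sharp bounds in analytic form~\cite{PS}. Boost-breaking cubic interactions of luminal particles are also excluded if the particles couple to gravity in flat space~\cite{PSS}. None of these arguments rules out the simplest potential counterexample, which has $c_s=1$, $c_3=0$ and $c_4>0$. That theory has the quadratic action of a free field, is subluminal on nearby homogeneous backgrounds, and is technically natural~\cite{SZ}.

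In this paper we exclude it, along with all the other candidates. Interactions enter the two-point function through loops. For $c_s=1$ we find that the resulting logarithms dominate certain positive moments of the spectral density. This gives our first result,
\begin{equation}\label{R1}
c_s=1\quad\Longrightarrow\quad c_3=c_4=0\,.
\end{equation}
It follows from microcausality, positivity of the energy, a mild bound at short distances, and the validity of the EFT at long distances. These are assumptions (A)--(C) below. They make no reference to an $S$-matrix or to weak coupling of the completion. They also imply that a luminal Goldstone boson is exactly stable, with $\omega=k$ at all momenta. Its forward amplitude therefore has the same kinematics as that of a photon. With the usual hypotheses on such an amplitude, collected in (D), we obtain
\begin{equation}\label{R2}
c_s=1\quad\Longrightarrow\quad \sigma_{\rm tot}(\pi\pi)=0\ \text{ at all energies},\qquad c_n=0\ \text{ for all $n$}\,.
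\end{equation}
This is the BGLP conjecture. Finally, we show that no inequality among the couplings survives for $c_s<1$:
\begin{equation}\label{R3}
0<c_s<1\quad\Longrightarrow\quad\text{every $(c_3,\dots,c_N)\in\mathbb R^{N-2}$ has a weakly coupled completion}.
\end{equation}

Several of our tools are borrowed. The dispersion relation along timelike lines in momentum space is that of~\cite{CJS,CLSZ}. Combining convexity of moments with an expansion in twist is an idea from deep inelastic scattering~\cite{Nachtmann,KZ}. There it is used at large virtuality, while we use it at small virtuality.

We derive the moment inequalities and the forward sum rule in Section~\ref{sec:moments}. Section~\ref{sec:EFT} applies them to the EFT of inflation, establishes \eqref{R1} and \eqref{R2}, and bounds $c_3$ and $c_4$ when $c_s$ is close to one. The completions in \eqref{R3} are constructed in Section~\ref{sec:models}, and Section~\ref{sec:concl} concludes. Two appendices treat the stability of the Goldstone boson and the loop integrals.

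\subsection*{Notation and Conventions}

We set $\hbar=c=1$ and use the mostly-plus metric. The rest frame of the background is $u^\mu=(1,\vec 0\,)$. A momentum $q=(\omega,\vec k\,)$ has virtuality $Q^2\equiv k^2-\omega^2$. We write $\ell\equiv\ln(M^2/Q^2)$, where $M$ is a fixed renormalization scale. The symbol $\tO(Q^p)$ denotes a quantity bounded, as $Q\to0$, by a constant times $Q^p$ times a power of $\ell$. As in~\cite{BGLP}, we work in the flat space and decoupling limits, with time-independent couplings.

\section{Analyticity and Moments}\label{sec:moments}

This section states our assumptions and derives two consequences of them that do not depend on the form of the Goldstone action.

\subsection{Density Response}

A theory with time-independent couplings has a shift symmetry, and its background is a relativistic superfluid~\cite{Son}. We assume the following.
\begin{itemize}
\item[(A)] The completion is a unitary, microcausal, Lorentz-invariant field theory, with a conserved current $J^\mu$ for the shift symmetry. The background is homogeneous and isotropic, has tempered correlators, and is a ground state of the unbroken combination of energy and charge.
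\end{itemize}
Consider the retarded correlator of the charge density,
\begin{equation}
G(\omega,\vec k\,)=i\int\d^4x\;e^{i\omega t-i\vec k\cdot\vec x}\,\theta(t)\,\langle[J^0(x),J^0(0)]\rangle\,,
\end{equation}
which is defined up to contact terms. By (A), it is analytic for $\Im\omega>|\Im\vec k\,|$, it obeys $G(-\omega^*,-\vec k^{\,*})=G(\omega,\vec k\,)^*$, and $\omega\,\Im G\ge0$ for real arguments~\cite{CJS,CLSZ}. For real $Q$ and $0\le\xi<1$, the function
\begin{equation}
F_\xi(\omega)\equiv G\big(\omega,\ \xi\omega\,\hat z+Q\,\hat x\big)
\end{equation}
is therefore analytic in the upper half-plane. Isotropy gives $F_\xi(-\omega^*)=F_\xi(\omega)^*$. We need one assumption at each end of the frequency range.
\begin{itemize}
\item[(B)] For fixed $Q$ and fixed $\xi<1$, $F_\xi(\omega)=o(|\omega|^4)$ at large $\omega$.
\item[(C)] The Goldstone boson is the only gapless excitation, and $c_s>0$. More precisely, at small $k$ the spectral density vanishes in a cone $|\omega|<{\rm const}\times k$. Inside this cone, the renormalized derivative expansion of the EFT is an asymptotic expansion of $G$, and of its derivatives, as $k\to0$.
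\end{itemize}
Assumption (B) concerns short distances, since $q^2$ grows like $\omega^2$ when $\xi<1$. A conserved current has dimension three at an ultraviolet fixed point, which gives $F_\xi=O(\omega^2\ln\omega)$, well within (B). We assume nothing about the growth at $\xi=1$, which would be a Regge limit.

By (C), $G$ is real and analytic near $(0,Q\hat x)$ for small $Q>0$. Hence $F_\xi$ is even near the origin, $F_\xi=\sum_m h_m^\xi(Q)\,\omega^{2m}$. Apply Cauchy's theorem to $F_\xi/\omega^{2m+1}$. For $m\ge2$, (B) removes the arc at infinity and leaves
\begin{equation}\label{sumrule}
h_m^\xi(Q)=\frac2\pi\int_0^\infty\frac{\d\omega}{\omega^{2m+1}}\ \Im F_\xi(\omega)\,.
\end{equation}
These are moments of a positive measure. They are non-negative, and the Cauchy--Schwarz inequality gives $(h^\xi_{m+1})^2\le h^\xi_m\,h^\xi_{m+2}$.

Each $h_m^\xi$ is a polynomial in $\xi$, because it equals $(\partial_\omega+\xi\partial_{k_z})^{2m}G/(2m)!$ at the point $(0,Q\hat x)$. The inequalities therefore extend to $\xi=1$, where the virtuality equals $Q^2$ for all $\omega$. Defining
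\begin{equation}
G\big(\omega,\,k=\sqrt{\omega^2+Q^2}\,\big)=\sum_{m\ge0}h_m(Q)\,\omega^{2m}\,,
\end{equation}
we have
\begin{equation}\label{ineq}
\boxed{\ h_m\ge0\,,\qquad h_{m+1}^2\le h_m\,h_{m+2}\ }\qquad\text{for $m\ge2$}\,.
\end{equation}
The $h_m(Q)$ are derivatives of $G$ at zero frequency and momentum $Q$, so the EFT computes them as $Q\to0$.

As a check, take the leading Goldstone exchange and set $\epsilon\equiv c_s^{-2}-1$. Up to a positive normalization,
\begin{equation}\label{tree}
G=\frac{c_s^2k^2}{c_s^2k^2-\omega^2}=\frac{Q^2+\omega^2}{Q^2-\epsilon\,\omega^2}\,,\qquad\quad h_{m\ge1}=\frac{(1+\epsilon)\,\epsilon^{m-1}}{Q^{2m}}\,.
\end{equation}
The condition $h_2\ge0$ gives $c_s\le1$. At $c_s=1$, this contribution to every moment in \eqref{ineq} vanishes, and the inequalities become sensitive to interactions.

\subsection{Forward Scattering of Luminal Particles}\label{sec:forward}

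Suppose now that $c_s=1$. In Appendix~\ref{app:stable} we deduce from (A)--(C) that the Goldstone boson is then a stable particle with $\omega=k$ at all momenta. Let $\A(\omega_1,\omega_2)$ be the forward amplitude for two such particles whose momenta make a fixed angle $\theta\ne0$. Bose symmetry and isotropy give $\A(\omega_1,\omega_2)=\A(\omega_2,\omega_1)$. Our last assumption is used only for \eqref{R2}.
\begin{itemize}
\item[(D)] The amplitude exists and obeys the optical theorem. At fixed physical $\omega_2$, it is analytic for $\Im\omega_1>0$, satisfies $\A(-\omega_1^*,\omega_2)=\A(\omega_1,\omega_2)^*$, and is $o(|\omega_1|^2)$ at infinity. It has an Adler zero, in the sense that
\begin{equation}
\alpha(\omega_2)\equiv\lim_{\omega_1\to0}\A(\omega_1,\omega_2)/\omega_1^2
\end{equation}
exists as a distribution in $\omega_2$. For small $\omega_2$, this limit is given by the EFT.
\end{itemize}
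The analyticity and crossing in (D) are those of Gell-Mann, Goldberger and Thirring~\cite{GGT}. The reduction formula integrates a retarded commutator against $e^{i\omega_1(t-\hat k_1\cdot\vec x)}$, and $t-\hat k_1\cdot\vec x\ge0$ on its support. Their argument needs a luminal projectile, but it does not need boost invariance of the state. The growth condition is weaker than the Froissart behavior used in~\cite{BGLP}. Unlike that paper, we hold the target fixed. The left-hand cut is then the mirror image of the right-hand cut, and its sign does not have to be assumed.

From (D) we get
\begin{equation}\label{disp}
\frac{\A(\omega_1,\omega_2)}{\omega_1^2}=\frac2\pi\int_0^\infty\d\omega\,\frac{\Im\A(\omega,\omega_2)}{\omega^3}\,\frac{\omega^2}{\omega^2-\omega_1^2-i0}\,,
\end{equation}
and the limit $\omega_1\to0$ gives the positive sum rule
\begin{equation}\label{alpha}
\alpha(\omega_2)=\frac2\pi\int_0^\infty\d\omega\,\frac{\Im\A(\omega,\omega_2)}{\omega^3}\,.
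\end{equation}
The EFT determines $\alpha$ only for soft targets, and no boost relates these to hard targets. We use the symmetry of $\A$ to make the connection. Integrate \eqref{disp} against a smooth function $\varphi(\omega_1)$ with compact support in $(0,\infty)$. The last factor in \eqref{disp} becomes a continuous function of $\omega$ with finite limits at $0$ and $\infty$, so it is bounded by a constant $C_\varphi$. Since $\Im\A\ge0$,
\begin{equation}
\left|\int\d\omega_1\,\varphi(\omega_1)\,\frac{\A(\omega_1,\omega_2)}{\omega_1^2\,\omega_2^2}\right|\ \le\ C_\varphi\,\frac{\alpha(\omega_2)}{\omega_2^2}\,.
\end{equation}
As $\omega_2\to0$, the integral on the left tends to $\int\d\omega_1\,\varphi(\omega_1)\,\alpha(\omega_1)/\omega_1^2$, by symmetry. If the right-hand side tends to zero, then $\alpha$ vanishes identically, and so does the integrand of \eqref{alpha}. Thus
\begin{equation}\label{lemma}
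\boxed{\ \lim_{\omega\to0}\frac{\alpha(\omega)}{\omega^2}=0\quad\Longrightarrow\quad\Im\A(\omega_1,\omega_2)=0\ \text{ for all }\omega_1,\omega_2\ }\,.
\end{equation}

\section{Consequences for the EFT of Inflation}\label{sec:EFT}

We now evaluate the moments at $c_s=1$. The first task is to identify, among all operators and loop orders, the few diagrams that dominate as $Q\to0$.

\subsection{Goldstone Action and Twist}

With one derivative per field, the Lagrangian is a function $P(X)$ of $X\equiv-(\partial(t+\pi))^2$. In the normalization of~\cite{BGLP},
\begin{equation}\label{cn}
c_s^{-2}=1+\frac{2P''}{P'}\,,\qquad f_\pi^4=2c_sP'\,,\qquad c_n=(-1)^n\,c_s^{2n-2}\,\frac{P^{(n)}}{2P'}\,,
\end{equation}
with derivatives evaluated at $X=1$. For $c_s=1$, the Lagrangian of $\pi_c\equiv f_\pi^2\pi$ is
\begin{equation}\label{L}
{\cal L}=-\frac12(\partial\pi_c)^2+f_\pi^4\sum_{n\ge3}\frac{c_n}{n!}\left[-\frac{2\dot\pi_c}{f_\pi^2}+\frac{(\partial\pi_c)^2}{f_\pi^4}\right]^n+{\cal L}_{\rm hd}\,.
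\end{equation}
Here ${\cal L}_{\rm hd}$ contains all terms with more derivatives than fields, and we leave their coefficients arbitrary. We subtract the mean density and rescale $J^0$ so that $J^0=\dot\pi_c+\cdots$. The dots denote arbitrary shift-invariant operators of higher dimension. We use dimensional regularization and minimal subtraction. Scaleless integrals then vanish, and Goldstone loops do not renormalize $P(X)$, because they always add derivatives. In particular, $c_s$ is the exact sound speed.

Every vertex, and every term in $J^0$, is a sum of monomials built from $n$ fields, $d\ge n$ derivatives and $s$ factors of $u^\mu$. All indices are contracted, and we use $u^2=-1$ to eliminate contractions between two $u$'s. Define the dimension and the twist of a monomial by
\begin{equation}
\Delta=n+d\,,\qquad\tau=\Delta-s\,.
\end{equation}
The number $\tau-n=d-s$ is even and non-negative. It vanishes exactly when all the derivatives are time derivatives. (This remains true if the Levi-Civita tensor is allowed, since it can absorb at most one $u$.) Because $c_s=1$, the propagator is $1/q^2$ and every vertex has $\Delta>4$.

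Consider a diagram for $G$ with vertices $i$ and two insertions $a=1,2$ of $J^0$. Set
\begin{equation}
D=\sum_i(\Delta_i-4)+\sum_a(\Delta_a-2)\,,\qquad S=\sum_is_i+\sum_as_a\,.
\end{equation}
The integer $D$ is the order in the derivative expansion, and finitely many diagrams contribute at each order. The renormalized diagram is a Lorentz-covariant tensor depending on $q$, contracted with $S$ copies of $u$. Each $u$ is contracted either with $q$, which gives a factor of $\omega$, or with another $u$. By dimensional analysis, the diagram contributes to $h_m$ a polynomial in $\ell$ times
\begin{equation}\label{pdef}
Q^{\,p}\,,\qquad p=D-2m\,,
\end{equation}
and $S-2m$ must be even and non-negative. In terms of twists,
\begin{equation}\label{count}
p+2=\sum_i(\tau_i-4)+\sum_a(\tau_a-1)+(S-2m)\,.
\end{equation}
The last two terms are non-negative. The total number of fields in a diagram is even, so $p$ is even. Contact terms have $p\ge0$ and will play no role.

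Only two families of vertices have $\tau<4$. We label them by their \emph{level}, $r\equiv(\Delta-4)/(4-\tau)$. Up to total derivatives, they are:
\begin{itemize}
\item Quadratic vertices $\frac12\epsilon_r(\partial_t^{r+1}\pi_c)^2$, with $r\ge1$. These have twist two.
\item Cubic vertices with $r+1$ time derivatives and no other derivatives, with $r\ge2$. These have twist three. Their Feynman rule is a homogeneous polynomial $V_r(\omega_1,\omega_2,\omega_3)$ of degree $r+1$ on the plane $\omega_1+\omega_2+\omega_3=0$. From \eqref{L}, $|V_2|=8|c_3\,\omega_1\omega_2\omega_3|/f_\pi^2$.
\end{itemize}

\subsection{Bounds from Convexity}\label{sec:cubic}

We first show that all of these vertices vanish. Suppose they do not, and let $r\ge1$ be the lowest level that occurs. Then every vertex satisfies
\begin{equation}
\Delta_i-4\ \ge\ r\,(4-\tau_i)\,,
\end{equation}
with equality only for the vertices of level $r$. Summing over the vertices and using \eqref{count} gives $D\ge-r(p+2)$. By \eqref{pdef}, this means
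\begin{equation}\label{mbound}
2m\ \ge\ -r(p+2)-p\,.
\end{equation}
A term $Q^{-4}$ therefore needs $m\ge r+2$. Any more singular term needs $m\ge2r+3$, which exceeds $r+3$.

For $p=-4$ and $m=r+2$, the inequality \eqref{mbound} is saturated. Both insertions must then be $\dot\pi_c$, all vertices must have level $r$, and $\sum_i(4-\tau_i)=2$. Apart from vanishing tadpoles, this leaves two diagrams. One is a single $\epsilon_r$ vertex on the propagator. The other is the one-loop self-energy with two $V_r$ vertices. Hence
\begin{equation}\label{three}
h_{r+1}=\tO(Q^{-2})\,,\qquad h_{r+2}=\frac{a_r+b_r\,\ell}{Q^4}+\tO(Q^{-2})\,,\qquad h_{r+3}=\tO(Q^{-4})\,.
\end{equation}
Here $a_r$ equals $\epsilon_r$ plus a quadratic form in $V_r$. The coefficient of the logarithm, computed in Appendix~\ref{app:loops}, is
\begin{equation}\label{br}
b_r=\frac1{32\pi^2}\int_0^1\d x\,\big|V_r(x,1-x,-1)\big|^2\,.
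\end{equation}
Since $r+1\ge2$, we may apply \eqref{ineq} in the form $h_{r+2}^2\le h_{r+1}h_{r+3}$. This gives
\begin{equation}\label{ab}
|a_r+b_r\,\ell\,|=\tO(Q)\,.
\end{equation}
Taking $Q\to0$ forces $a_r=b_r=0$. Then \eqref{br} implies $V_r=0$, and so $\epsilon_r=a_r=0$. This contradicts the choice of $r$. We conclude that
\begin{equation}\label{notwist}
\boxed{\ \epsilon_r=0\ \text{ and }\ V_r=0\ \text{ for all $r$}\ }\,,\qquad\text{and in particular $c_3=0$}\,.
\end{equation}
The statement about $\epsilon_r$ extends the linearity of the dispersion law~\cite{HSSW,CMM} to all loop orders.

\subsection{Bounds from Positivity}\label{sec:quartic}

Every term on the right-hand side of \eqref{count} is now non-negative, so $p\ge-2$. Equality requires that all vertices have twist four, both insertions have twist one, and $S=2m$. The available ingredients are:
\begin{itemize}
\item insertions $\partial_t^s\pi_c$, with $s\ge1$;
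\item quadratic vertices with $d-s=2$, which have $s=\Delta-4\ge1$;
\item quartic vertices with only time derivatives, which have $s\ge4$. The only one with $s=4$ is $\frac23c_4\dot\pi_c^4/f_\pi^4$.
\end{itemize}
Cubic vertices have odd twist, and vertices with five or more fields have $\tau\ge5$.

Take $m=5$, so that $S=10$. The insertions carry at least two factors of $u$, which leaves at most eight for the vertices. A diagram with no quartic vertex is a tree and has no logarithm. A diagram with one quartic vertex contains a scaleless loop and vanishes. A diagram with two quartic vertices uses all eight factors. Both vertices are then $\dot\pi_c^4$, both insertions are $\dot\pi_c$, and there are no further vertices. The only such diagram without a scaleless loop is the two-loop sunset. Using its value from Appendix~\ref{app:loops}, we find
\begin{equation}\label{h5}
h_5(Q)=\frac1{Q^2}\left[\,z_5-\frac{c_4^2}{30240\,\pi^4f_\pi^8}\,\ln\frac{M^2}{Q^2}\,\right]+\tO(1)\,,
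\end{equation}
where $z_5$ is a constant that depends on the higher-derivative couplings. The bracket in \eqref{h5} is exact. Higher powers of $c_4\ell$ come with higher powers of $\omega$ and contribute to other moments, so no resummation is needed when $\ell$ is large.

If $c_4\ne0$, then $h_5$ is negative at small enough $Q$, whatever the value of $z_5$. This contradicts \eqref{ineq}. Therefore
\begin{equation}\label{c40}
\boxed{\ c_3=c_4=0\ }\qquad\text{for $c_s=1$}\,,
\end{equation}
which is \eqref{R1}.

The sign in \eqref{h5} has a simple origin. A luminal particle is degenerate with states of three collinear particles. The interaction $\dot\pi^4$ mixes them and depletes the one-particle pole, by an amount that grows with the frequency. This is a negative term of high order in $\omega$, which \eqref{ineq} does not allow. The Lorentz-invariant interaction $(\partial\pi)^4$ vanishes for collinear momenta and has no such effect. For $c_s<1$, the positive term \eqref{tree} dominates $h_5$ and there is no constraint.

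\subsection{Vanishing of the Cross Section}

We now use (D). By \eqref{notwist}, each remaining cubic vertex contains a Lorentz product of momenta and vanishes when its three legs are on shell. Exchange diagrams therefore have no pole in the forward limit. With $c_s=1$ and $c_3=0$, the only contribution to the amplitude of fourth order in the energies comes from $\dot\pi_c^4$:
\begin{equation}
\A=\frac{16\,c_4}{f_\pi^4}\,\omega_1^2\omega_2^2+\text{higher orders}\,,\qquad\quad\lim_{\omega\to0}\frac{\alpha(\omega)}{\omega^2}=\frac{16\,c_4}{f_\pi^4}\,.
\end{equation}
The nonlinearly realized boosts are essential at this point. They tie the coefficient of $(\partial\pi)^4$ to $1-c_s^2$, which is why that operator is absent from \eqref{L}. Around a Lorentz-invariant vacuum there is no such relation, and luminal Goldstone bosons can interact.

Since $c_4=0$, \eqref{lemma} applies at every angle $\theta\neq0$. By the optical theorem, the total cross section of two Goldstone bosons vanishes at all energies. This includes the production of any state of the completion.

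Suppose that some $c_n$ is nonzero, and take the smallest such $n\ge5$. An $L$-loop diagram for $2\to n-2$ scattering scales with the energy as $E^{4-n+D}$, where
\begin{equation}
D=\sum_i(\Delta_i-4)\ \ge\ 2\sum_i(n_i-2)=2(n-2)+4L\,.
\end{equation}
The leading term, of order $E^n$, thus comes from trees whose vertices have one derivative per field. By the choice of $n$, the only such tree is the contact vertex $\dot\pi_c^n$. Its magnitude is $2^n|c_n|f_\pi^{4-2n}\,\omega_1\cdots\omega_n$. This gives a nonzero cross section at low energies, which is a contradiction. Hence
\begin{equation}
\boxed{\ \sigma_{\rm tot}(\pi\pi)=0\quad\text{and}\quad c_n=0\ \text{ for all $n$}\ }\qquad\text{for $c_s=1$}\,,
\end{equation}
which is \eqref{R2}.

\subsection{Approach to the Luminal Limit}

The result \eqref{c40} is stable under small changes of $c_s$, provided that the cutoff is held fixed. Consider a family of theories obeying (A)--(C), with $\epsilon=c_s^{-2}-1\to0^+$. By a fixed cutoff $M$ we mean that each EFT coefficient, and the constant in each remainder estimate in (C), is bounded uniformly over the family in units of $M$. We set $M=1$.

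At each order $D$, the coefficients in the expansion of $h_m$ are polynomials in the couplings. They are also smooth in $c_s$, as one sees by rescaling $\vec x$. Setting $c_s=1$ in the propagators therefore changes a truncated expansion of $h_m$ by $\tO(\epsilon\,Q^{-2m})$. In the same way, dropping couplings of size $O(\delta)$ changes it by $\tO(\delta\,Q^{-2m})$.

We claim that the couplings of each level are bounded by a positive power of $\epsilon$. Suppose that $\epsilon$ and all couplings of level below $r$ are $O(\delta)$, where $\delta$ is such a power. Choose $Q=\delta^{1/(2r+4)}$. Their contribution to $h_m$ for $m\le r+3$ is then $\tO(Q^{-2})$, so \eqref{three} and \eqref{ab} still hold. They also hold at $2Q$. Comparing the two values gives $a_r,b_r=\tO(Q)$. Since $b_r$ is a positive-definite quadratic form in the coefficients of $V_r$, we get $V_r=\tO(Q^{1/2})$ and $\epsilon_r=\tO(Q)$. The claim follows by induction.

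Only levels $r\le8$ enter $h_5$ through order $D=8$, and all of these couplings are $O(\epsilon^\gamma)$ for some $\gamma>0$. Choose $Q=\epsilon^{\gamma/9}$. Their contribution to $Q^2h_5$ then tends to zero, so the bracket in \eqref{h5} is bounded below, with $\ell=\frac{2\gamma}9\ln(1/\epsilon)$. For $c_s$ close to one we obtain
\begin{equation}\label{near}
\boxed{\ |c_3|\,\frac{M^2}{f_\pi^2}\le C\,(1-c_s^2)^\gamma\,,\qquad|c_4|\,\frac{M^4}{f_\pi^4}\le\frac{C}{\sqrt{\ln[1/(1-c_s^2)]}}\ }\,,
\end{equation}
where $C$ depends only on the uniform bounds. We do not claim that these rates are optimal.

\section{Completions with Subluminal Sound}\label{sec:models}

It is known that $P(X)$ theories arise from two-field models with suitably chosen, generally non-renormalizable, interactions~\cite{TW,BR,MN}. To test a proposed bound, it is better to have completions that are renormalizable and whose background is a global ground state. We now construct these.

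Take a complex scalar $\Phi$ and real scalars $\chi_j$, and use units in which the chemical potential is one:
\begin{equation}
g^2{\cal L}=-|\partial\Phi|^2-|\Phi|^2-\frac12\sum_j(\partial\chi_j)^2-W(y,\chi)\,,\qquad y\equiv|\Phi|^2-1\,.
\end{equation}
The function $W$ will be a non-negative polynomial of degree four in $\Phi$ and $\chi_j$. It will vanish only at $y=\chi_j=0$, where its Hessian is positive definite. The density of energy minus charge is
\begin{equation}
\frac1{g^2}\Big[\,|\dot\Phi-i\Phi|^2+|\nabla\Phi|^2+\frac12\sum_j\big(\dot\chi_j^2+(\nabla\chi_j)^2\big)+W\Big]\ \ge\ 0\,.
\end{equation}
Thus $\Phi=e^{it}$, $\chi_j=0$ is a global ground state, and the phase of $\Phi$ is its only gapless excitation. The parameter $g^2$ counts loops and can be taken as small as we like.

Write $\Phi=\sqrt{1+y}\;e^{i(t+\pi)}$ and define $U(y)\equiv\min_\chi W(y,\chi)$. Integrating out the gapped fields at tree level gives $g^2P=(1+y)(X-1)-U(y)$, evaluated at its stationary point. Therefore
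\begin{equation}
X-1=U'(y)\,,\qquad g^2P'(X)=1+y(X)\,.
\end{equation}
Substituting in \eqref{cn}, we find
\begin{equation}\label{match}
U''(0)=\frac{2c_s^2}{1-c_s^2}\,,\qquad c_n=\frac{(-1)^n}2\,c_s^{2n-2}\,\frac{\d^{n-1}y}{\d X^{n-1}}\bigg|_{X=1}\,.
\end{equation}
By inversion of power series, choosing $0<c_s<1$ and $c_3,\dots,c_N$ is equivalent to choosing the Taylor coefficients of $U$ from $y^2$ to $y^N$, subject only to $U''(0)>0$.

\subsection{Example with Negative Quartic Coupling}

A single field $\chi$ is enough to violate \eqref{old}. For $\kappa,\lambda>0$, let
\begin{equation}
W=\frac\kappa2\,y^2+\frac12(\chi-y)^2+\frac\lambda{24}\,\chi^4\,.
\end{equation}
Then $U=\frac\kappa2y^2+\frac\lambda{24}y^4+O(y^6)$, and
\begin{equation}
y=\frac{X-1}\kappa-\frac{\lambda\,(X-1)^3}{6\kappa^4}+\cdots\,.
\end{equation}
Equation \eqref{match} gives
\begin{equation}
\boxed{\ c_s^2=\frac\kappa{\kappa+2}\,,\qquad c_3=0\,,\qquad c_4=-\lambda\,\frac{(1-c_s^2)^4}{32\,c_s^2}\ }\,.
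\end{equation}
For instance, $\kappa=2/3$ and $\lambda=32$ give $c_s=1/2$ and $c_4=-81/64<-1$. The canonically normalized self-coupling is $g^2\lambda$, so $c_4$ can be arbitrarily negative at weak coupling.

Heavy self-interactions of this kind are familiar from quasi-single-field inflation~\cite{CW}. Here $\chi^4$ contributes to the amplitude through a contact diagram, by acting on the $\chi$ component of the gapless mode. The example thus lies outside the class of single-exchange models for which BGLP verified positivity. It shows that their positivity assumption does not follow from causality, stability and weak coupling.

\subsection{Arbitrary Couplings}

Let $U_*(y)$ be the polynomial of degree $N$ that corresponds to the desired values of $c_s,c_3,\dots,c_N$. Set $\kappa\equiv\frac12U_*''(0)>0$. Since $2U_*-\kappa y^2=\kappa y^2+O(y^3)$, it has a real power-series square root. So there are real numbers $\beta_j$, with $\beta_1=\sqrt\kappa$, for which
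\begin{equation}\label{target}
U_*(y)=\frac\kappa2\,y^2+\frac12\Big(\sum_{j=1}^{N-1}\beta_j\,y^j\Big)^2+O(y^{N+1})\,.
\end{equation}
We introduce $N-1$ real fields and arrange that $\chi_j\approx y^j$:
\begin{equation}
W=\frac\kappa2\,y^2+\frac12\Big(\sum_{j=1}^{N-1}\beta_j\chi_j\Big)^2+\frac1{2\eta^2}\Big[(\chi_1-y)^2+\sum_{j=2}^{N-1}(\chi_j-\chi_1\chi_{j-1})^2\Big]+\eta^2\sum_{j=1}^{N-1}\chi_j^4\,.
\end{equation}
Each term is the square of a polynomial of degree at most two in the fields, so the theory is renormalizable. For $\eta>0$, the only zero of $W$ is at $y=\chi_j=0$. The Hessian there is positive definite, as is the quartic part of $W$.

Change variables by $\chi_1=y+\eta v_1$ and $\chi_j=\chi_1\chi_{j-1}+\eta v_j$. Then $W$ is a polynomial in $(y,v,\beta,\eta)$, and
\begin{equation}
W\big|_{\eta=0}=\frac\kappa2\,y^2+\frac12\Big(\sum_j\beta_j\,y^j\Big)^2+\frac12\sum_jv_j^2\,.
\end{equation}
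The minimum over $v$ is non-degenerate. Hence $U(y;\beta,\eta)$ is analytic near $y=\eta=0$, and at $\eta=0$ it reproduces \eqref{target}. At $\eta=0$, the Jacobian of the coefficients of $y^2,\dots,y^N$ with respect to $\beta_1,\dots,\beta_{N-1}$ is triangular, with every diagonal entry equal to $\beta_1\ne0$. By the implicit function theorem, for small $\eta>0$ we can adjust the $\beta_j$ so that $U=U_*+O(y^{N+1})$.

Finally, fix $\eta$ and take $g$ small. Loops shift the Taylor coefficients by $O(g^2)$. The Jacobian is invertible, so these shifts can be absorbed in the $\beta_j$ order by order. This establishes \eqref{R3}. The models are complete in the same perturbative sense as the linear sigma model: their Landau poles lie at scales exponentially large in $1/g^2$.

\section{Conclusions}\label{sec:concl}

For every $N\ge3$, the allowed values of $(c_s,c_3,\dots,c_N)$ form the set
\begin{equation}
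\big\{\,0<c_s<1\,,\ \ c_3,\dots,c_N\ \text{arbitrary}\,\big\}\ \cup\ \big\{\,c_s=1\,,\ \ c_3=\dots=c_N=0\,\big\}\,.
\end{equation}
Assumptions (A)--(D) exclude every other point, and (A)--(C) suffice for the parameters $(c_s,c_3,c_4)$ that control the bispectrum and trispectrum. Every point of the set is realized, either by a free field or by a weakly coupled renormalizable theory.

It follows that a negative value of $c_4$ would not by itself indicate strong coupling or a failure of causality. On the other hand, a Goldstone self-interaction of either sign requires $c_s<1$. The departure from $c_s=1$ guaranteed by \eqref{near} can be far too small to observe. Our assumptions also leave out dissipative backgrounds and additional gapless fields, and we have not included gravity or the expansion of the universe. The expansion cuts off the logarithm in \eqref{h5} at momenta of order the Hubble rate, so our results apply to completions that have a flat space limit.

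Section~\ref{sec:models} shows that any bound for $c_s<1$ must involve further data, such as the scale of new physics. It would be useful to find the optimal form of \eqref{near}, and in particular to learn whether the logarithm can be replaced by a power.

\appendix

\section{Stability of the Luminal Goldstone Boson}\label{app:stable}

Here we show that (A)--(C) and $c_s=1$ imply that $\omega\,\Im G$ contains a term $Z(k)\,\delta(\omega-k)$, where $Z$ is a nonzero polynomial. Bros and Epstein obtained related results assuming positivity of the energy in all frames~\cite{BE}, which we do not assume. A similar property is known for the measures of Herglotz functions in several variables~\cite{LN}.

\subsection*{The weight on the light cone is a polynomial}

Take $\vec k=k\hat z$, and let $C(t,z)$ be $i\langle[J^0(x),J^0(0)]\rangle$ integrated over the two transverse directions. The integral exists because the commutator has compact support at fixed time. Define $x^\pm=t\pm z$ and $q_\pm=\frac12(\omega\mp k)$, so that $\omega t-kz=q_+x^++q_-x^-$. Microcausality confines $C$ to $x^+x^-\ge0$. The Fourier transform of $\partial_tC$ is $2\omega\,\Im G$. This is a positive tempered distribution, and hence a measure, which we call $\mu$. Let $\mu_0$ be its restriction to the line $q_+=0$.

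Choose a smooth function $\varphi\ge0$ with unit integral and support in $[1,2]$. Let $w_\eta$ be the convolution of $\varphi$ with $\eta\,\theta(x)e^{-\eta x}$. Its Fourier transform is
\begin{equation}
\hat w_\eta(q)=\hat\varphi(q)\,\frac\eta{\eta-iq}\,.
\end{equation}
This is bounded by $|\hat\varphi|$. As $\eta\to0$, it tends to one at $q=0$ and to zero elsewhere. By dominated convergence, the two distributions
\begin{equation}
C_\eta^\pm(x^-)\equiv\int\d x^+\,w_\eta(\pm x^+)\,\partial_tC(x^+,x^-)
\end{equation}
have the same limit, which is proportional to the inverse Fourier transform of $\mu_0$. But $C_\eta^+$ is supported in $x^-\ge0$, while $C_\eta^-$ is supported in $x^-\le0$. Their common limit is thus supported at $x^-=0$. It follows that $\mu_0=Z(k)\,\d k$, with $Z$ a polynomial.

\subsection*{The polynomial is nonzero}

Fix $\nu>0$, take $0<Q<\nu$, and consider
\begin{equation}
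G_\nu(Q)\equiv G\big(i\nu,\ i\sqrt{\nu^2-Q^2}\,\hat z\big)\,.
\end{equation}
This point lies in the domain of analyticity. It has $q_+=i\eta$ and $q_-=i(\nu-\eta)$, where $\eta\simeq Q^2/4\nu$ at small $Q$. Thus $\eta\nu G_\nu$ is proportional to the time derivative of the retarded function, integrated against $\eta\,e^{-\eta x^+-(\nu-\eta)x^-}$.

The retarded function is supported in $x^\pm\ge0$ and equals $C$ for $x^+>0$. For $x^+>2$, the functions $\eta e^{-\eta x^+}$ and $w_\eta$ agree up to a constant factor $1+O(\eta)$. The rest of the weight is confined to a bounded range of $x^+$ and contributes $O(\eta)$. If $Z=0$, then $C_\eta^+\to0$, and we conclude that
\begin{equation}\label{nopole}
\lim_{Q\to0}Q^2G_\nu(Q)=0\qquad\text{for every $\nu>0$}\,.
\end{equation}

On the other hand, the dispersion relation for $F_\xi$ gives
\begin{equation}
F_\xi(i\nu)=h_0-h_1^\xi\nu^2+\frac{2\nu^4}\pi\int_0^\infty\frac{\d\omega}{\omega^3}\,\frac{\Im F_\xi(\omega)}{\omega^2+\nu^2}\ \le\ h_0-h_1^\xi\nu^2+h_2^\xi\nu^4\,.
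\end{equation}
By isotropy, the left-hand side tends to $G_\nu(Q)$ as $\xi\to1$. As $Q\to0$, \eqref{tree} gives $Q^2h_0\to0$ and $Q^2h_1\to1$. The counting in Section~\ref{sec:quartic}, now with $S=4$, shows that only trees contribute to $h_2$ at order $Q^{-2}$. So $Q^2h_2$ tends to a constant $z_2$, and
\begin{equation}
\limsup_{Q\to0}\ Q^2G_\nu(Q)\ \le\ -\nu^2+z_2\,\nu^4\,.
\end{equation}
This is negative for small $\nu$, contradicting \eqref{nopole}. Therefore $Z$ is nonzero. The density creates a state of sharp energy $\omega=k$ at every momentum, apart from at most finitely many zeros of $Z$.

\section{Logarithms in the Self-Energy}\label{app:loops}

Write the propagator of $\pi_c$ as $1/(Q^2-\Sigma)$. A single self-energy between two insertions of $\dot\pi_c$ contributes $\omega^2\Sigma/Q^4$ to $G$. We need two diagrams, in which a pair of vertices is joined by $j=2$ or $j=3$ lines. In position space each is a product of derivatives of $1/x^2$, so its Fourier transform contains at most one power of $\ell$.

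The coefficient of $\ell$ can be read off by continuing the diagram to $Q^2=-m^2-i0$, where $\Im\ell=\pi$ and
\begin{equation}
\Im\Sigma=\frac1{2\,j!}\int\d\Phi_j\,|V|^2\,.
\end{equation}
Here $V$ is the vertex. The massless phase space volumes are $\Phi_2=1/8\pi$ and $\Phi_3=m^2/256\pi^3$.

We need only the highest power of $\omega$, in which no two $u$'s are contracted with each other. We may therefore replace $u$ by a null vector. The internal energies become $x_i\omega$, where the $x_i$ are light-cone momentum fractions. In these variables,
\begin{equation}
\d\Phi_j\ \propto\ \prod_i\frac{\d x_i\,\d^2k_{i\perp}}{x_i}\ \delta\Big(1-\sum_ix_i\Big)\,\delta^2\Big(\sum_ik_{i\perp}\Big)\,\delta\Big(m^2-\sum_i\frac{k_{i\perp}^2}{x_i}\Big)\,.
\end{equation}
Rescale $k_{i\perp}\to\sqrt{x_i}\,k_{i\perp}$. Since $(\sqrt{x_1},\dots,\sqrt{x_j})$ is a unit vector, the transverse integral is then independent of the $x_i$. The fractions are thus uniformly distributed on the simplex.

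\subsection*{One-loop diagram}

For two vertices $V_r$,
\begin{equation}
\Im\Sigma=\frac{\omega^{2r+2}}{32\pi}\int_0^1\d x\,|V_r(x,1-x,-1)|^2+\cdots\,,
\end{equation}
where the dots denote lower powers of $\omega$. Dividing by $\pi$ gives \eqref{br}. For example, $b_2=c_3^2/(15\pi^2f_\pi^4)$.

\subsection*{Sunset diagram}

For $\frac23c_4\dot\pi_c^4/f_\pi^4$, the vertex is $|V|=16|c_4|\,\omega^4x_1x_2x_3/f_\pi^4$. The average of $(x_1x_2x_3)^2$ over the simplex is $2\cdot2^3/8!=1/2520$. Hence
\begin{equation}
\Im\Sigma=\frac1{12}\cdot\frac{m^2}{256\pi^3}\cdot\frac{256\,c_4^2\,\omega^8}{2520\,f_\pi^8}+\cdots\,.
\end{equation}
Using $m^2=-Q^2$, we obtain
\begin{equation}\label{sunset}
\Sigma\ \supset\ -\frac{c_4^2}{30240\,\pi^4f_\pi^8}\ \omega^8\,Q^2\,\ell\,,
\end{equation}
which gives \eqref{h5}.

Since the argument rests on this sign, we check it in Euclidean position space. The self-energy is $\omega^2$ times the Fourier transform of $\langle{\cal O}(x){\cal O}(0)\rangle$, where ${\cal O}=\frac83c_4\dot\pi_c^3/f_\pi^4$. Dropping terms proportional to $u^2$, we have $\langle\dot\pi_c(x)\dot\pi_c(0)\rangle=-2(u\cdot x)^2/(\pi^2x^6)$, and
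\begin{equation}
\langle{\cal O}(x){\cal O}(0)\rangle=-\frac{1024\,c_4^2}{3\pi^6f_\pi^8}\,\frac{(u\cdot x)^6}{x^{18}}=-\frac{c_4^2}{3780\,\pi^6f_\pi^8}\,(u\cdot\partial)^6\frac1{x^6}\,.
\end{equation}
In momentum space, $(u\cdot\partial)^6\to-\omega^6$ and $1/x^6\to-\frac{\pi^2}8Q^2\ell$, up to polynomials. This reproduces \eqref{sunset}.

\end{document}
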